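\documentclass[11pt,leqno]{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,titlesec,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HHH}{\mathrm{HHH}}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}

\titleformat{\section}{\normalfont\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}

\begin{document}
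\title{Khovanov-Rozansky homology beyond type $A$:\\ detection and finite-dimensional specializations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every finite Coxeter group, the triply graded homology categorifying the geometric Markov trace detects the trivial braid. In types $B$ and $D$ we construct finite-dimensional analogues of $\mathfrak{sl}_N$ homology for all odd $N$. We relate the type $B$ homology of a link in the solid torus to the ordinary homology of its lifts to the double cover, and deduce that it detects the core of the solid torus after cabling.
\end{abstract}

\section{Introduction.}
Jones obtained the HOMFLY-PT polynomial from a Markov trace on the Iwahori-Hecke algebras of type $A$ \cite{Jon}. The Markov traces of type $B$ are invariants of links in the solid torus \cite{Lam}, \cite{GL}. Every finite Coxeter group has a distinguished, or geometric, Markov trace \cite{Gom}, \cite{WW}, and in types $B$ and $D$ Tolmachov and Zhylinskyi have expressed it through Jucys-Murphy elements \cite{TZ}. The geometric trace is the Euler characteristic of a triply graded Khovanov-Rozansky homology, defined by means of Soergel bimodules \cite{Kho07}, \cite{Rou17}, \cite{WW}, \cite{BT}.

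In type $A$ this homology is known to carry a great deal of topology. Rasmussen's spectral sequences \cite{Ras} lead from it to the finite-dimensional $\mathfrak{sl}_N$ homologies \cite{KR}, and through Khovanov homology to the theorem of Kronheimer and Mrowka on detection of the unknot \cite{KM}. In other types we know of no earlier detection theorem and of no finite-dimensional version. The solid torus homologies of \cite{APS}, \cite{QR}, \cite{RT} are built from type $A$ data.

This paper contains three results. The first, Theorem \ref{thm:detect}, says that for every finite Coxeter group a braid whose homology is isomorphic to that of the identity, as a graded vector space, is the identity. The corresponding statement for the Markov trace would imply that the braid group embeds in the Hecke algebra, which is open already in type $A$ \cite{Jon}, \cite{LX}. The second, Theorem \ref{thm:markov}, gives for each odd $N$ a finite-dimensional bigraded homology in types $B$ and $D$. It is invariant under the Markov moves, categorifies the geometric trace at $a=-v^{2N}$, and is the limit of a spectral sequence starting from the triply graded homology. The third, Theorems \ref{thm:residue} and \ref{thm:lift}, gives a topological meaning to a part of the type $B$ homology. For instance, for a knot of even winding number, the residue at $v=1$ of its Poincar\'e series computes the HOMFLY-PT homology, without the internal grading, of a lift of the knot to the double cover. It follows that the homology of the $(2,1)$-cable detects the core of the solid torus (Corollary \ref{cor:core}).

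The proofs adapt several ideas from type $A$. The detection theorem combines the link splitting deformation of Batson and Seed \cite{BS}, in the form given by Gorsky and Hogancamp \cite{GH}, with the faithfulness of Rouquier complexes \cite{KS}, \cite{BrT}, \cite{Jen}. Its closest relative is the theorem of Baldwin and Grigsby on annular Khovanov homology \cite{BG}. The finite-dimensional theory is defined with Rasmussen's differential. Its comparison with the double cover uses a deformation of the potential, as in \cite{Lee}, \cite{Gor}, \cite{RW}, and the use of cables for detection goes back to Hedden \cite{Hed}.

Section \ref{sec:prelim} fixes the notation, states the results that we quote, and proves three lemmas. The detection theorem is in Section \ref{sec:detect}, the finite-dimensional homology in Section \ref{sec:finite}, and the double cover in Section \ref{sec:cover}.

\section{Soergel bimodules and the geometric Markov trace.}\label{sec:prelim}

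\subsection{Braid groups.}
Let $(W,S)$ be a finite Coxeter system and $\Br(W)$ its braid group, with generators $t_s$, $s\in S$. Write $t_w$ for the positive lift of $w\in W$, and $e(\beta)$ for the exponent sum of a braid $\beta$. A braid is \emph{pure} if its image in $W$ is trivial. The Hecke algebra $\He$ is the quotient of $\Z[v^{\pm1}][\Br(W)]$ by the relations $(t_s-v)(t_s+v^{-1})=0$.

Let $\h$ be the complexified reflection representation, $r=\dim\h$, and let $x_1,\dots,x_r$ be linear coordinates on $\h$. When discussing links in $S^3$, we let the symmetric group act on $\C^n$ instead. In types $B_n$ and $D_n$ we have $\h=\C^n$. The reflection $s_i$, $1\leq i<n$, exchanges $x_i$ and $x_{i+1}$. The remaining generator is $s_0\colon x_1\mapsto -x_1$ in type $B$ and $s_0s_1s_0$ in type $D$. We abbreviate $t_{s_i}$ to $t_i$.

View the solid torus as the complement of an unknot in $S^3$, called the \emph{axis}. A braid of type $B_n$ is drawn with $n$ moving strands and one fixed strand, $t_0$ being the positive loop of the first moving strand around the fixed one. In the closure the fixed strand becomes the axis. Every oriented link in the solid torus arises in this way, and two closures are isotopic exactly when the braids are related by conjugations and by stabilizations
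\[
\Br(B_{n-1})\ni\beta\longleftrightarrow\beta t_{n-1}^{\pm1}\in\Br(B_n),\qquad n\geq2,
\]
see \cite{Lam}, \cite{GL}.

\subsection{Rouquier complexes.}
Let $R=\C[\h]$, with $\deg x_i=2$, and let $M(1)_i=M_{i+1}$. On a bimodule, $x_i$ and $x_i'$ denote the left and the right action of the $i$th coordinate. For $s\in S$ with root $\alpha_s$, put $B_s=R\otimes_{R^s}R(1)$ and
\[
F_s=\bigl[B_s\xrightarrow{\ \mu\ }R(1)\bigr],\qquad
F_s^{-1}=\bigl[R(-1)\xrightarrow{\ \Delta\ }B_s\bigr].
\]
Here $B_s$ is in homological degree $0$, $\mu$ is multiplication, and $\Delta(1)=\alpha_s\otimes1+1\otimes\alpha_s$. Soergel bimodules are the direct summands of sums of shifted tensor products of the $B_s$. They are free of finite rank on either side, and the two actions of $R^W$ on them agree. Tensoring the $F_s^{\pm1}$ along a word for $\beta$ gives the Rouquier complex $F_\beta$. We write $\Hom$ for the graded module of bimodule maps of all degrees.

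\begin{theorem}\label{thm:known}
\begin{enumerate}[label=(\alph*).,ref=(\alph*)]
\item\label{k:soergel} \textup{\cite{Soe}} For Soergel bimodules $M_1,M_2$, the module $\Hom(M_1,M_2)$ is graded free over $R$. The split Grothendieck ring of Soergel bimodules is $\He$, with $[R(-1)]=v$ and $[F_s]=t_s$.
\item\label{k:base} \textup{(Soergel; see \cite[Section 1]{Ric})} Since $W$ is finite, the natural map
\[\Hom(M_1,M_2)\otimes_R\C\to\Hom_R(M_1\otimes_R\C,M_2\otimes_R\C)\]
is an isomorphism.
\item\label{k:faithful} \textup{\cite{Rou06}, \cite{Jen}} Up to homotopy equivalence, $F_\beta$ depends only on $\beta$. If $F_\beta\simeq R$, then $\beta=1$.
\end{enumerate}
\end{theorem}

Put $M_\natural=M/\sum_i(x_i-x_i')M$.

\begin{lemma}\label{lem:free}
For a Soergel bimodule $M$, the $R$-module $M_\natural$ is graded free.
\end{lemma}
\begin{proof}
Let $\rho$ be the generic rank of $M_\natural$. The free module $\Hom(M,R)=\Hom_R(M_\natural,R)$ has rank $\rho$. By Theorem \ref{thm:known}~\ref{k:base}, the space $\Hom_R(M\otimes_R\C,\C)=(M_\natural\otimes_R\C)^*$ has dimension $\rho$. So $M_\natural$ has rank $\rho$ and is generated by $\rho$ homogeneous elements.
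\end{proof}

\subsection{Koszul complexes.}
Let $M$ be a module over a commutative ring $A$, and let $\mathbf a,\mathbf b\in A^l$ be such that $\sum a_ib_i$ annihilates $M$. On $M\otimes\Lambda(\theta_1,\dots,\theta_l)$ there are two anticommuting differentials
\[
d_+=\sum a_i\theta_i,\qquad d_-=\sum b_i\,\partial/\partial\theta_i .
\]
Denote by $H^+(M;\mathbf a,\mathbf b)$ the cohomology of $d_+$, regarded as a complex with the differential induced by $d_-$. The next lemma collects the standard operations of \cite{KR}, \cite{Ras}. All maps in it are natural in $M$.

\begin{lemma}\label{lem:koszul}
\begin{enumerate}[label=(\alph*).,ref=(\alph*)]
\item\label{kz:null} Multiplication by $b_i$ is null-homotopic on $H^+(M;\mathbf a,\mathbf b)$.
\item\label{kz:excl} If $a_l$ is injective on $M$, then $H^+(M;\mathbf a,\mathbf b)\cong H^+(M/a_lM;\mathbf a_{<l},\mathbf b_{<l})\,\theta_l$.
\item\label{kz:indep} If $\mathbf a$ is a regular sequence in $A$, the complex depends on $\mathbf b$ only through $\sum a_ib_i\in A$. Up to isomorphism, it does not change when $\mathbf a$ is transformed by an element of $\mathrm{GL}_l(A)$ and this sum is kept fixed.
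\end{enumerate}
\end{lemma}
\begin{proof}
For \ref{kz:null}, the homotopy is multiplication by $\theta_i$. For \ref{kz:excl}, take the coefficient of $\theta_l$ modulo $a_l$. This surjection commutes with both differentials, and its kernel is the cone of the isomorphism $M\to a_lM$, so it is $d_+$-acyclic. For \ref{kz:indep}, two choices of $\mathbf b$ differ by $(c_{ij})\mathbf a$ with $(c_{ij})$ alternating. The two operators $d_-$ then differ, up to sign, by the commutator of $d_+$ with $\sum_{i<j}c_{ij}\,\partial^2/\partial\theta_i\partial\theta_j$. A linear change of $\mathbf a$ is absorbed by a change of the $\theta_i$.
\end{proof}

\subsection{Triply graded homology.}
The Hochschild cohomology $\HH(M)=\bigoplus_k\HH^k(M)$ of a bimodule is the cohomology of $d_+$ for $a_i=x_i-x_i'$. Here $k$ is the degree in the $\theta_i$, and each $\theta_i$ has internal degree $-2$. The left and right actions of $R$ agree on $\HH(M)$, and
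\[
\HH^0(M)=\Hom(R,M),\qquad \HH^r(M)=M_\natural\,\theta_1\cdots\theta_r .
\]

\begin{definition}
The space $\HHH^{i,j,k}(\beta)$ is the part of internal degree $i$ in $H^j(\HH^k(F_\beta))$, where $\HH^k$ is applied termwise. We call $j$ the \emph{homological degree}.
\end{definition}

The geometric Markov trace is the linear functional on $\He$ given by
\begin{equation}\label{eq:trace}
\tr(\beta)=(1-v^2)^r\sum_{i,j,k}(-1)^j\,v^{i+2k}a^k\dim\HHH^{i,j,k}(\beta),
\end{equation}
see \cite{WW}, \cite{Rou17}. In types $B$ and $D$ this is the trace $\tr^B_n$, respectively $\tr^D_n$, of \cite{TZ}, in the same normalization.

\subsection{Completions.}
For $p,p'\in\h$, let $M_{p,p'}$ be the completion of a Soergel bimodule $M$ at $(p,p')\in\h\times\h$, and let $\widehat R_p$ be the completion of $R$ at $p$. Since $M$ is finite over $R$, we have $\widehat R_p\otimes_RM=\bigoplus_{p'}M_{p,p'}$. For $p'\neq p$, some $x_i-x_i'$ is invertible on $M_{p,p'}$. Hence
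\begin{equation}\label{eq:complete}
\widehat R_p\otimes_R\HH(M)=\HH(M_{p,p}),\qquad
(M\otimes_RM')_{p,p''}=\bigoplus_{p'}M_{p,p'}\otimes_{\widehat R_{p'}}M'_{p',p''}.
\end{equation}
Let $R_s$ be the bimodule of functions on the graph of $s$.

\begin{lemma}\label{lem:local}
Let $\beta=t_{\sigma_1}^{\epsilon_1}\cdots t_{\sigma_l}^{\epsilon_l}$, with $\sigma_k\in S$ and $\epsilon_k=\pm1$. Put $p_0=p$ and $p_k=\sigma_kp_{k-1}$. If $p_l\neq p$, the complex $(F_\beta)_{p,p}$ is contractible. If $p_l=p$, it is homotopy equivalent to $G_1\otimes\dots\otimes G_l$, where
\[
G_k=\begin{cases}(F_{\sigma_k}^{\epsilon_k})_{p_k,p_k}&\text{if }p_k=p_{k-1},\\
(R_{\sigma_k})_{p_{k-1},p_k},\text{ in homological degree }0,&\text{if }p_k\neq p_{k-1}.\end{cases}
\]
\end{lemma}
\begin{proof}
Ignoring the grading, $B_s=R[\alpha']/(\alpha'^2-\alpha_s^2)$. If $sp\neq p$, then $\alpha_s$ is a unit in $\widehat R_p$, and $\widehat R_p\otimes_RB_s$ splits into the summands $\alpha'=\alpha_s$ and $\alpha'=-\alpha_s$. Both $\mu$ and $\Delta$ are isomorphisms on the first, and the second is $(R_s)_{p,sp}$. Now apply \eqref{eq:complete}.
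\end{proof}

In particular, $\HHH(\beta)$ is supported on the fixed space of the image of $\beta$ in $W$. If $\beta$ is pure and $p$ lies on no reflecting hyperplane, then
\begin{equation}\label{eq:generic}
(F_\beta)_{p,p}\simeq\widehat R_p,\quad\text{in homological degree }0.
\end{equation}

\section{Khovanov-Rozansky homology in other types.}

\subsection{Detection of the trivial braid.}\label{sec:detect}
In this section $W$ is an arbitrary finite Coxeter group.

\begin{theorem}\label{thm:detect}
For $\beta\in\Br(W)$ the following are equivalent.
\begin{enumerate}[label=(\alph*).,ref=(\alph*)]
\item\label{d:a} $\beta=1$.
\item\label{d:b} The triply graded vector spaces $\HHH(\beta)$ and $\HHH(1)$ are isomorphic, up to an overall shift of the gradings.
\item\label{d:c} The braid $\beta$ is pure, and each of the complexes $\HH^0(F_\beta)$, $\HH^r(F_\beta)$ has cohomology in only one homological degree.
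\end{enumerate}
\end{theorem}

The hypotheses say nothing about the action of $R$. The main step is to recover it.

\begin{proposition}\label{prop:free}
Let $E$ be one of the functors $\Hom(R,-)$ and $(-)_\natural$, and let $\beta$ be pure. If $E(F_\beta)$ has cohomology in only one degree, then this degree is $0$ and the cohomology is isomorphic to $R$ as a graded module.
\end{proposition}
\begin{proof}
The degree is $0$ by \eqref{eq:generic}. We first show that the cohomology is free of rank one, by deforming the differential.

Let $y\in\h^*$, $s\in S$, and write $y-sy=2c\,\alpha_s$. Forget the internal grading and reduce the homological grading modulo $2$. Then $F_s$ and $F_s^{-1}$ have the same underlying bimodule $B_s\oplus R$, with $R$ odd. Equip them with the odd operators $\mu+c\Delta$ and $\Delta+c\mu$, and call the results $F_s(y)$ and $F_s^{-1}(y)$. Both operators square to left multiplication by $y$ minus right multiplication by $sy$. If $c\neq0$, multiplication by $c$ on the summand $R$ is an isomorphism
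\begin{equation}\label{eq:cross}
F_s(y)\cong F_s^{-1}(y).
\end{equation}

Choose $y_0\in\h^*$ with trivial stabilizer in $W$. Write $\beta=t_{\sigma_1}^{\epsilon_1}\cdots t_{\sigma_l}^{\epsilon_l}$ and put $y_k=\sigma_ky_{k-1}$. As $\beta$ is pure, $y_l=y_0$. The tensor product
\[
F_{\sigma_1}^{\epsilon_1}(y_0)\otimes_R\dots\otimes_RF_{\sigma_l}^{\epsilon_l}(y_{l-1})
\]
is $F_\beta$ with an operator $D=d+d'$, where $d$ is the original differential and $d'$ has homological degree $-1$. The square of $D$ telescopes to the difference of the left and right multiplications by $y_0$, which $E$ kills. So $D$ is a differential on $C=E(F_\beta)$.

Filter $C$ by the canonical truncations $\tau_{\leq j}C=C^{<j}\oplus\ker(d|_{C^j})$. They are stable under $D$. The operator $d'$ anticommutes with $d$ on $C$, so it preserves cycles and vanishes on $\tau_{\leq j}C/\tau_{\leq j-1}C$. The $D$-cohomology of this quotient is therefore $H^j(C,d)$. Only one of these modules is nonzero, so
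\begin{equation}\label{eq:collapse}
H(C,D)\cong H^0(C,d)
\end{equation}
as ungraded $R$-modules.

By \eqref{eq:cross}, the left side of \eqref{eq:collapse} does not depend on the signs $\epsilon_k$. Put $w_k=\sigma_1\cdots\sigma_k$ and choose new signs: $+1$ if $w_k$ is longer than $w_{k-1}$, and $-1$ otherwise. By induction, the first $k$ letters of the new word multiply to $t_{w_k}$, so the whole word represents the trivial braid. Applying \eqref{eq:collapse} to this word gives $H(C,D)\cong R$. Hence $H^0(C,d)$ is free of rank one, and so it is isomorphic to $R(-b)$ for some $b\in\Z$.

It remains to see that $b=0$. The graded rank of $E$ is a $\Z[v^{\pm1}]$-linear functional $\chi\colon\He\to\Z[v^{\pm1}]$, with $\chi(1)=1$ and $\chi(\beta)=v^b$. By Lemma \ref{lem:local}, $\chi(\gamma)$ vanishes at $v=1$ for every braid $\gamma$ that is not pure. The braid $\beta$ is a product of conjugates of the elements $t_s^{\pm2}=1\pm(v-v^{-1})t_s^{\pm1}$. Thus
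\[
\beta\equiv1+(v-v^{-1})\textstyle\sum\pm\gamma_i\pmod{(v-1)^2\He},
\]
where no $\gamma_i$ is pure. We get $v^b\equiv1$ modulo $(v-1)^2$, that is, $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:detect}.]
Clearly \ref{d:a} implies \ref{d:b}. Assume \ref{d:b}. Since $\HHH(1)=R\otimes\Lambda(\theta_1,\dots,\theta_r)$, the module $\HHH(\beta)$ lies in one homological degree, and its Hilbert series has a pole of order $r$ at $v=1$. Its support is then all of $\h$, so $\beta$ is pure. This gives \ref{d:c}.

Assume \ref{d:c}. By Proposition \ref{prop:free}, the module $H^0(\Hom(R,F_\beta))$ is freely generated by a chain map $\phi\colon R\to F_\beta$ of degree zero. By the same proposition and Lemma \ref{lem:free}, $(F_\beta)_\natural$ is a bounded complex of graded free modules with cohomology $R$ in degree $0$. It is therefore homotopy equivalent to $R$. Composing such an equivalence with the projection $F_\beta\to(F_\beta)_\natural$ gives a chain map of bimodules $\psi\colon F_\beta\to R$ of degree zero.

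Complete at a point $p$ as in \eqref{eq:generic}. Both $\phi$ and $\psi$ become multiplications by elements of $\widehat R_p$. These elements are units, because $\phi$ and $\psi$ are quasi-isomorphisms after applying $\Hom(R,-)$ and $(-)_\natural$, respectively. Hence $\psi\phi$, an element of $R$ of degree zero, is a nonzero scalar, and $R$ is a direct summand of $F_\beta$ in the homotopy category. The complex $F_\beta$ is invertible, so its ring of degree zero endomorphisms is $\C$. Thus $F_\beta\simeq R$, and $\beta=1$ by Theorem \ref{thm:known}~\ref{k:faithful}.
\end{proof}

\begin{remark}
Both Hochschild degrees are needed in \ref{d:c}. In rank one, $\HH^0(F_s^{-2})\simeq R$.
\end{remark}

\subsection{Finite-dimensional homology.}\label{sec:finite}
Let $f\in R^W$, and choose polynomials $g_i$ with
\[
f(x)-f(x')=\sum_i(x_i-x_i')\,g_i(x,x').
\]
The left side annihilates every Soergel bimodule $M$. So $\HH(M)=H^+(M;x-x',g)$ carries a natural $R$-linear differential $d_f$, which lowers $k$ by one. By Lemma \ref{lem:koszul}~\ref{kz:indep}, it depends only on $f$.

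\begin{definition}
Let $H_f(\beta)$ be the cohomology of the total complex of $\HH(F_\beta)$, formed with the differential of $F_\beta$ and with $d_f$. If $f$ is homogeneous of polynomial degree $N+1$, then $H_f(\beta)$ is bigraded by
\[
(j-k,\ i+(2N+2)k).
\]
\end{definition}

\begin{proposition}\label{prop:general}
Let $W$ be a finite Coxeter group and $f\in R^W$.
\begin{enumerate}[label=(\alph*).,ref=(\alph*)]
\item\label{g:fin} The partial derivatives of $f$ annihilate $H_f(\beta)$. If $f$ has finitely many critical points, then $H_f(\beta)$ is finite-dimensional.
\item\label{g:ss} There is a spectral sequence with first page $\HHH(\beta)$ converging to $H_f(\beta)$.
\item\label{g:conj} The homology $H_f(\beta)$ depends only on the conjugacy class of $\beta$.
\item\label{g:one} If $f$ is a nondegenerate quadratic form, then $\dim H_f(\beta)=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
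The polynomial $g_i$ acts on $\HH(M)$ as $g_i(x,x)=\partial f/\partial x_i$. The homotopy of Lemma \ref{lem:koszul}~\ref{kz:null} is natural in $M$, so it extends to the total complex. That complex is finitely generated over $R$, which proves \ref{g:fin}. Part \ref{g:ss} is the spectral sequence of a bounded double complex.

For \ref{g:conj}, let $M_1,M_2$ be Soergel bimodules, with coordinates acting by $x,x'$ on $M_1$ and by $u,u'$ on $M_2$. Consider
\[
H^+\bigl(M_1\otimes_\C M_2;\ (x-u',\,u-x'),\ (g(x,u'),\,g(u,x'))\bigr).
\]
Each of the sequences $u-x'$ and $x-u'$ is regular on $M_1\otimes_\C M_2$. Removing one or the other by Lemma \ref{lem:koszul}~\ref{kz:excl} identifies this complex with $\HH(M_1\otimes_RM_2)$ and with $\HH(M_2\otimes_RM_1)$, with the same shift. The identifications are natural in $M_1$ and $M_2$, so they apply to Rouquier complexes.

For \ref{g:one}, let $M=B_s\otimes_RM_1$. Choose coordinates in which $f=\sum x_i^2$ and $x_1$ is proportional to $\alpha_s$. On $\C[x_1]\otimes_\C M_1$, let $x_2,\dots,x_r$ and all $x_i'$ act through $M_1$, and let $u$ be the left action of the first coordinate on $M_1$. By Lemma \ref{lem:koszul}~\ref{kz:excl}, $\HH(M)$ is, up to a shift,
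\[
H^+\bigl(\C[x_1]\otimes_\C M_1;\ (x-x',\,x_1^2-u^2),\ (x+x',\,-1)\bigr).
\]
This is acyclic by Lemma \ref{lem:koszul}~\ref{kz:null}. Exactly one of the tensor products making up $F_\beta$ has no factor $B_s$. It is a shift of $R$, and contributes $R/(x_1,\dots,x_r)=\C$.
\end{proof}

Now let $X$ be $B$ or $D$, with $n\geq1$ or $n\geq2$ respectively, and let $N$ be odd. Then $f=x_1^{N+1}+\dots+x_n^{N+1}$ is invariant. For $\beta\in\Br(X_n)$, let $H_N(\beta)$ be $H_f(\beta)$ with
\[
\bigl(-e(\beta),\ Ne(\beta)-(N-1)n\bigr)
\]
added to all bidegrees.

\begin{theorem}\label{thm:markov}
The bigraded space $H_N(\beta)$ is finite-dimensional, and is invariant under conjugation and stabilization. Its graded Euler characteristic is
\[
(-v^N)^{e(\beta)}\left(\frac{v^{-N}}{v^{-1}-v}\right)^{n}\tr^X_n(\beta)\Big|_{a=-v^{2N}}.
\]
In type $B$ it is an invariant $H_N(L)$ of the closure $L$ of $\beta$ in the solid torus.
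\end{theorem}
\begin{proof}
By Proposition \ref{prop:general} and \eqref{eq:trace}, only stabilization has to be considered. Let $M$ be a Soergel bimodule of type $X_{n-1}$. Put $M'=M\otimes\C[x_n]$, $s=s_{n-1}$ and $\alpha=\alpha_s=x_{n-1}-x_n$. Let $U=\HH(M)[x_n]$, with the differential coming from rank $n-1$. Take $g_i$ to depend only on $x_i,x_i'$. Since $x_n=x_n'$ on $M'$, there is an exact sequence of complexes
\begin{equation}\label{eq:ses1}
0\to U\xrightarrow{\ \iota\ }\HH(M')\xrightarrow{\ \pi\ }U\theta_n\to0 .
\end{equation}
We claim that the sequence of complexes
\begin{equation}\label{eq:ses2}
0\to U(-1)\xrightarrow{\ \Delta\iota\ }\HH(M'\otimes_RB_s)\xrightarrow{\ \pi\mu\ }U\theta_n(1)\to0
\end{equation}
is exact as well. Ignoring the grading, $B_s=R[x_n']/\bigl((x_n'-x_n)(x_n'-x_{n-1})\bigr)$. So $\Delta$ identifies $R(-1)$ with the kernel of $x_n-x_n'$ on $B_s$, and $\mu$ identifies the cokernel with $R(1)$. This remains true after tensoring with $M'$, which is free on the right. Taking the Koszul complex in the other $n-1$ variables, we find that the two maps in \eqref{eq:ses2} belong to a long exact sequence. But $\mu\Delta=2\alpha$ is injective on $U$, because $-\alpha$ is monic in $x_n$. Hence $\Delta\iota$ is injective, and the claim follows.

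The map $\mu$ sends \eqref{eq:ses2} to a shift of \eqref{eq:ses1}. It is $2\alpha$ on the subcomplexes and the identity on the quotients. The map $\Delta$ sends a shift of \eqref{eq:ses1} to \eqref{eq:ses2}. It is the identity on the subcomplexes and $2\alpha$ on the quotients. Since $U/\alpha U=\HH(M)$, we obtain exact sequences of complexes, natural in $M$:
\begin{gather*}
0\to\HH(M'\otimes_RB_s)\xrightarrow{\ \mu\ }\HH(M')(1)\to\HH(M)(1)\to0,\\
0\to\HH(M')(-1)\xrightarrow{\ \Delta\ }\HH(M'\otimes_RB_s)\to\HH(M)\theta_n(1)\to0.
\end{gather*}
Apply them to the terms of $F_\beta$. They show that a positive stabilization changes $\HHH$ and $H_f$ only by adding $(-1,1,0)$ to $(i,j,k)$, and a negative one only by adding $(-3,0,1)$. In the bigrading these shifts are $(1,-1)$ and $(-1,2N-1)$. The normalization of $H_N$ cancels both.
\end{proof}

For use below, we compute an example in type $B_1$, where $R=\C[x]$. The $d_f$-cohomology of $\HH(R)$ is $\C[x]/(x^N)$. The module $\HH(B_{s_0})$ is free on $x+x'$ and $\theta$, and $d_f\theta=\frac{N+1}{2}x^{N-1}(x+x')$. So its $d_f$-cohomology is $\C[x]/(x^{N-1})$, and $\mu$ embeds this in $\C[x]/(x^N)$. From the usual equivalence
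\[
F_{s_0}^2\simeq\bigl[B_{s_0}(-1)\xrightarrow{\ x-x'\ }B_{s_0}(1)\xrightarrow{\ \mu\ }R(2)\bigr]
\]
we get
\begin{equation}\label{eq:example}
\dim H_N(t_0^2)=(N-1)+1=N.
\end{equation}

For the symmetric group acting on $\C^n$ and $f=\sum x_i^{m+1}$, the space $H_f(\beta)$ is the unreduced $\mathfrak{sl}_m$ homology $\KR_m$ of the closure of $\beta$ in $S^3$, up to regrading and the convention for mirror images. See \cite[Section 5]{Ras} and \cite{Bec}. For $m=2$ it is Khovanov homology.

\subsection{The double cover of the solid torus.}\label{sec:cover}
In this section $W$ is of type $B_n$, and $L$ is the closure of $\beta$. The double cover of $S^3$ branched along the axis is again $S^3$. Let $\widetilde L$ be the preimage of $L$. It is the closure of an ordinary braid $\widetilde\beta$ with strands in the positions $-n,\dots,-1,1,\dots,n$. The letter $t_0$ lifts to the crossing of the positions $-1,1$, and $t_i$ lifts to the two crossings of $i,i+1$ and of $-i-1,-i$.

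Call a sublink $L'\subset\widetilde L$ a \emph{partial lift} if it is disjoint from its image under the deck transformation. It may be empty. Let $L\setminus L'$ be the union of the components of $L$ not covered by $L'$. A knot of even winding number has two nonempty partial lifts. They are isotopic in $S^3$, and we call either one its \emph{lift}.

Put $x_{-j}=-x_j$. A point $p\in\{0,\pm1\}^n$ labels the position $j$ by $x_j(p)$. The image of $\beta$ in $W$ fixes $p$ exactly when the labels extend to a labelling of the components of $\widetilde L$. Taking the components labelled $1$ is a bijection between such points $p$ and partial lifts $L'$. Let $\beta_1$ be the subbraid of $\widetilde\beta$ labelled $1$, and let $\beta_0$ be the type $B$ subbraid of $\beta$ labelled $0$. Their closures are $L'$ and $L\setminus L'$.

\begin{proposition}\label{prop:lift}
Let $p\in\{0,\pm1\}^n$ be fixed by the image of $\beta$. Let $\xi,\eta$ be power series in one variable with a simple zero at the origin, $\xi$ being odd. Take as local coordinates at $p$ the functions $\xi(x_j)$, for the positions $j>0$ labelled $0$, and $\eta(x_j-1)$, for all positions $j$ labelled $1$, each list in increasing order of $j$. In these coordinates, $(F_\beta)_{p,p}$ is homotopy equivalent to the completion of $F_{\beta_0}\otimes_\C F_{\beta_1}$ at the origin.
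\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:local}, and choose coordinates at every $p_k$ by the same rule.

Suppose that $p_k\neq p_{k-1}$. The pairs of positions whose order $\sigma_k$ reverses then have different labels. So $\sigma_k$ preserves the order of the positions labelled $1$. It also keeps the positive positions labelled $0$ positive and in order. Hence it matches the two coordinate systems, and $G_k$ becomes the identity bimodule. The corresponding letter contributes to neither $\beta_0$ nor $\beta_1$.

Suppose that $p_k=p_{k-1}$. Then $\sigma_k$ changes the sign of the first $\xi$-coordinate, or exchanges two consecutive $\xi$-coordinates, or exchanges two consecutive $\eta$-coordinates. The corresponding generator, with exponent $\epsilon_k$, is what the letter contributes to $\beta_0$ or $\beta_1$. The complex $G_k$ is its completed Rouquier complex. Indeed, the bimodule $\widehat R\otimes_{\widehat R^s}\widehat R$ and the map $\mu$ do not depend on coordinates, and neither does the image of $\Delta$, which is the submodule on which the two actions of $\widehat R$ agree.
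\end{proof}

Put $P_\beta(v,t,a)=\sum v^it^ja^k\dim\HHH^{i,j,k}(\beta)$. For a knot $K'\subset S^3$, let $\overline H(K')$ be its reduced HOMFLY-PT homology and $\overline P_{K'}(v,t,a)$ the Poincar\'e polynomial of $\overline H(K')$ in the same gradings.

\begin{theorem}\label{thm:residue}
Suppose that the closure of $\beta\in\Br(B_n)$ is a knot of even winding number, with lift $K'$. Then, up to a monomial in $t$ and $a$,
\[
\lim_{v\to1}\,(1-v^2)\,P_\beta(v,t,a)=(1+a)\,\overline P_{K'}(1,t,a).
\]
In particular, the graded vector space $\HHH(\beta)$ determines whether $K'$ is the unknot.
\end{theorem}
\begin{proof}
The image of $\beta$ in $W$ is a signed $n$-cycle with an even number of signs. Its fixed space is a line, spanned by a point $p\in\{\pm1\}^n$. By Lemma \ref{lem:local}, $\HHH(\beta)$ is supported on this line, so it is finitely generated over $\C[x_1]$. The limit records its rank over $\C[x_1]$ in each degree $(j,k)$. We may compute the rank after completing at $x_1=x_1(p)$, that is, at $p$.

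By \eqref{eq:complete} and Proposition \ref{prop:lift} with $\eta(u)=u$, this completion is the completion of $\HHH(\beta_1)$ at the origin. The identification preserves $j$ and $k$, and $x_1-x_1(p)$ is one of the new coordinates, up to sign. Finally, $\HHH(\beta_1)\cong\overline H(K')\otimes\C[u]\otimes\Lambda(\theta)$ up to a shift, with every coordinate acting as $u$ \cite{Ras}. This proves the formula.

There is a spectral sequence from $\overline H(K')$ to the reduced Khovanov homology \cite{Ras}, which has rank one only for the unknot \cite{KM}. So $K'$ is the unknot exactly when $\overline P_{K'}(1,1,1)=1$.
\end{proof}

The finite-dimensional homology sees all partial lifts at once. In the next statement, the homology of the empty link is $\C$.

\begin{theorem}\label{thm:lift}
Let $N=N_0+2m$, where $N_0\geq1$ is odd and $m\geq1$. For every link $L$ in the solid torus,
\[
\dim H_N(L)\ \geq\ \sum_{L'}\dim H_{N_0}(L\setminus L')\cdot\dim\KR_m(L'),
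\]
the sum being over the partial lifts of $L$. In particular, $\dim H_{2m+1}(L)\geq\sum_{L'}\dim\KR_m(L')$.
\end{theorem}
\begin{proof}
Let $q_\lambda(x)$ be the even polynomial without constant term whose derivative is
\[
(N+1)\,x^{N_0}(x^2-\lambda)^m,
\]
and put $f_\lambda=\sum q_\lambda(x_i)$. Treat $\lambda$ as a variable of internal degree $4$. Then $f_\lambda$ defines a total complex $\HH(F_\beta)\otimes\C[\lambda]$ of free graded $\C[\lambda]$-modules. As in Proposition \ref{prop:general}~\ref{g:fin}, its cohomology is annihilated by all $q_\lambda'(x_i)$, so it is finitely generated over $\C[\lambda]$. Being graded, it has torsion only at $\lambda=0$. The universal coefficient theorem gives
\[
\dim H_N(L)=\dim H_{f_0}(\beta)\geq\dim H_{f_1}(\beta).
\]

The module $H_{f_1}(\beta)$ is the sum of its completions at the critical points $p\in\{0,\pm1\}^n$ of $f_1$. By Lemma \ref{lem:local}, only the points fixed by the image of $\beta$ contribute, and these correspond to the partial lifts. Choose $\xi$ odd and $\eta$ so that
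\[
q_1(x)=\xi(x)^{N_0+1},\qquad q_1(1+u)-q_1(1)=\eta(u)^{m+1}.
\]
In the coordinates of Proposition \ref{prop:lift}, $f_1$ is a constant plus $\sum\xi^{N_0+1}+\sum\eta^{m+1}$. The differences of the left and right actions of the new coordinates are unit multiples of the $x_i-x_i'$. By Lemma \ref{lem:koszul}~\ref{kz:indep}, we may therefore compute in the new coordinates. Proposition \ref{prop:lift} and the K\"unneth formula identify the contribution of $p$ with $H_{N_0}(L\setminus L')\otimes\KR_m(L')$.

The last assertion is the case $N_0=1$, by Proposition \ref{prop:general}~\ref{g:one}.
\end{proof}

For a knot $K$ in the solid torus, let $K_{2,1}$ be its $(2,1)$-cable with respect to the Seifert framing in $S^3$. The cable of the positively oriented core is the closure of $t_0^2$.

\begin{corollary}\label{cor:core}
Let $K$ be a knot in the solid torus whose winding number is odd and positive. The following are equivalent.
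\begin{enumerate}[label=(\alph*).,ref=(\alph*)]
\item\label{c:a} The knot $K$ is isotopic to the core.
\item\label{c:b} The type $B$ triply graded homology of $K_{2,1}$ is isomorphic to $\HHH(t_0^2)$, up to an overall shift.
\item\label{c:c} $\dim H_5(K_{2,1})=5$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part \ref{c:a} implies \ref{c:b}, and implies \ref{c:c} by \eqref{eq:example}. For the converses, note that the preimage $\widetilde K$ is connected. The preimage of $K_{2,1}$ consists of two longitudes of a neighbourhood of $\widetilde K$, so the lift of $K_{2,1}$ is isotopic to $\widetilde K$.

If \ref{c:b} holds, then $\widetilde K$ is the unknot by Theorem \ref{thm:residue}. If \ref{c:c} holds, Theorem \ref{thm:lift} gives $5\geq1+2\dim\KR_2(\widetilde K)$. The unreduced and reduced Khovanov complexes are the reductions modulo $X^2$ and modulo $X$ of one complex of free graded $\C[X]$-modules, whose cohomology has rank one \cite{Kho06}. So $\dim\KR_2(\widetilde K)\leq2$ forces this cohomology to be free, and the reduced homology to have rank one. Again $\widetilde K$ is the unknot, by \cite{KM}.

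A periodic knot bounds an invariant Seifert surface of minimal genus \cite{Edm}. Thus $\widetilde K$ bounds a disk invariant under the deck transformation. The involution is free on the boundary of the disk, so it has exactly one fixed point. The quotient is a disk bounded by $K$ and meeting the axis once. Hence $K$ is a meridian of the axis, that is, the core.
\end{proof}

\begin{remark}
Theorem \ref{thm:detect} concerns braids of a fixed rank. We have not proved that the type $B$ homology detects the unknot or the core among all links in the solid torus without cabling. Nor does our argument decide whether the Markov trace detects the trivial braid, since it uses the homological grading in an essential way. The restriction to odd $N$ in Theorem \ref{thm:markov} is needed for $\sum x_i^{N+1}$ to be invariant, and we do not construct a theory for even $N$.
\end{remark}

\begin{thebibliography}{Kho07}
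\bibitem[APS04]{APS} M.~Asaeda, J.~Przytycki, A.~Sikora. Categorification of the Kauffman bracket skein module of $I$-bundles over surfaces. \emph{Algebr. Geom. Topol.} 4, 2004.
\bibitem[BG15]{BG} J.~Baldwin, J.~E.~Grigsby. Categorified invariants and the braid group. \emph{Proc. Amer. Math. Soc.} 143, 2015.
\bibitem[BS15]{BS} J.~Batson, C.~Seed. A link-splitting spectral sequence in Khovanov homology. \emph{Duke Math. J.} 164, 2015.
\bibitem[Bec11]{Bec} H.~Becker. Khovanov-Rozansky homology via Cohen-Macaulay approximations and Soergel bimodules. arXiv preprint, 2011.
\bibitem[BT22]{BT} R.~Bezrukavnikov, K.~Tolmachov. Monodromic model for Khovanov-Rozansky homology. \emph{J. Reine Angew. Math.} 787, 2022.
\bibitem[BT11]{BrT} C.~Brav, H.~Thomas. Braid groups and Kleinian singularities. \emph{Math. Ann.} 351, 2011.
\bibitem[Edm84]{Edm} A.~Edmonds. Least area Seifert surfaces and periodic knots. \emph{Topology Appl.} 18, 1984.
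\bibitem[GL97]{GL} M.~Geck, S.~Lambropoulou. Markov traces and knot invariants related to Iwahori-Hecke algebras of type $B$. \emph{J. Reine Angew. Math.} 482, 1997.
\bibitem[Gom06]{Gom} Y.~Gomi. The Markov traces and the Fourier transforms. \emph{J. Algebra} 303, 2006.
\bibitem[Gor04]{Gor} B.~Gornik. Note on Khovanov link cohomology. arXiv preprint, 2004.
\bibitem[GH22]{GH} E.~Gorsky, M.~Hogancamp. Hilbert schemes and $y$-ification of Khovanov-Rozansky homology. \emph{Geom. Topol.} 26, 2022.
\bibitem[Hed09]{Hed} M.~Hedden. Khovanov homology of the 2-cable detects the unknot. \emph{Math. Res. Lett.} 16, 2009.
\bibitem[Jen17]{Jen} L.~T.~Jensen. The 2-braid group and Garside normal form. \emph{Math. Z.} 286, 2017.
\bibitem[Jon87]{Jon} V.~Jones. Hecke algebra representations of braid groups and link polynomials. \emph{Ann. of Math.} 126, 1987.
\bibitem[Kho06]{Kho06} M.~Khovanov. Link homology and Frobenius extensions. \emph{Fund. Math.} 190, 2006.
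\bibitem[Kho07]{Kho07} M.~Khovanov. Triply-graded link homology and Hochschild homology of Soergel bimodules. \emph{Internat. J. Math.} 18, 2007.
\bibitem[KR08]{KR} M.~Khovanov, L.~Rozansky. Matrix factorizations and link homology. \emph{Fund. Math.} 199, 2008.
\bibitem[KS02]{KS} M.~Khovanov, P.~Seidel. Quivers, Floer cohomology, and braid group actions. \emph{J. Amer. Math. Soc.} 15, 2002.
\bibitem[KM11]{KM} P.~Kronheimer, T.~Mrowka. Khovanov homology is an unknot-detector. \emph{Publ. Math. IH\'ES} 113, 2011.
\bibitem[Lam94]{Lam} S.~Lambropoulou. Solid torus links and Hecke algebras of $B$-type. In \emph{Proceedings of the Conference on Quantum Topology}, World Scientific, 1994.
\bibitem[Lee05]{Lee} E.~S.~Lee. An endomorphism of the Khovanov invariant. \emph{Adv. Math.} 197, 2005.
\bibitem[LX01]{LX} G.~Lehrer, N.~Xi. On the injectivity of the braid group in the Hecke algebra. \emph{Bull. Austral. Math. Soc.} 64, 2001.
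\bibitem[QR18]{QR} H.~Queffelec, D.~Rose. Sutured annular Khovanov-Rozansky homology. \emph{Trans. Amer. Math. Soc.} 370, 2018.
\bibitem[Ras15]{Ras} J.~Rasmussen. Some differentials on Khovanov-Rozansky homology. \emph{Geom. Topol.} 19, 2015.
\bibitem[Ric19]{Ric} S.~Riche. La th\'eorie de Hodge des bimodules de Soergel (d'apr\`es Soergel et Elias-Williamson). S\'eminaire Bourbaki, \emph{Ast\'erisque} 414, 2019.
\bibitem[RT19]{RT} D.~Rose, D.~Tubbenhauer. HOMFLYPT homology for links in handlebodies via type $A$ Soergel bimodules. arXiv:1908.06878.
\bibitem[RW16]{RW} D.~Rose, P.~Wedrich. Deformations of colored $\mathfrak{sl}(N)$ link homologies via foams. \emph{Geom. Topol.} 20, 2016.
\bibitem[Rou06]{Rou06} R.~Rouquier. Categorification of $\mathfrak{sl}_2$ and braid groups. \emph{Contemp. Math.} 406, 2006.
\bibitem[Rou17]{Rou17} R.~Rouquier. Khovanov-Rozansky homology and 2-braid groups. \emph{Contemp. Math.} 684, 2017.
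\bibitem[Soe07]{Soe} W.~Soergel. Kazhdan-Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen. \emph{J. Inst. Math. Jussieu} 6, 2007.
\bibitem[TZ25]{TZ} K.~Tolmachov, H.~Zhylinskyi. Generalized Markov traces and Jucys-Murphy elements. arXiv preprint, 2025.
\bibitem[WW11]{WW} B.~Webster, G.~Williamson. The geometry of Markov traces. \emph{Duke Math. J.} 160, 2011.
\end{thebibliography}

\end{document}
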